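\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\co}{\mathtt{co}}
\newcommand{\nt}{\mathtt{nt}}
\newcommand{\at}{\mathtt{at}}
\allowdisplaybreaks

\title{\Large\bf Compliance and spillover effects in cluster-randomized
trials without principal ignorability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cluster-randomized trial against an infectious disease, people choose
whether to take the treatment, and their choices affect their neighbors.
Existing nonparametric analyses either bound the effects within compliance
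strata or restrict unmeasured confounding of uptake. We show that these
effects can be recovered when uptake is arbitrarily confounded with
susceptibility. The conditions are that interference is carried by infection,
that individuals are independent before the outbreak, and that some of their
contacts are recorded. One binary outcome per person suffices. Unrecorded
contacts are Poisson, with an unobserved intensity that may depend on the
cluster, its assignment and the outbreak itself. If this intensity varies
across clusters, then $K$ clusters of size at least $n$ give the individual
compliance and network assignment effects with error
$K^{-1/2}+\{\log(Kn)/n\}^{\gamma/2}$ for every $\gamma<1$. No parametric law
of susceptibility, overlap of intensities between arms, or weak dependence
of outcomes is needed. We also separate spillover from the direct effect of
assignment. The spillover on never takers requires neither ignorability nor
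an exclusion restriction. Without recorded contacts, even the sign of the
compliance effect is not identified.
\end{abstract}

\section{Introduction}

\subsection{Background and research questions}

A cluster-randomized trial (CRT) offers a treatment to whole schools or
villages, and only some of their members take it. The intent-to-treat effect
then mixes the protection that people obtain by taking the treatment with
the protection that they receive from others. \citet{forastiere} separated
these components within principal strata using a Bayesian mixture model.
We follow \citet{cheng} in calling them the \emph{individual compliance
effect} (ICE) and the \emph{network assignment effect} (NAE).

The usual instrumental variable argument \citep{air} does not apply,
because never takers are affected by assignment through their peers.
\citet{kangkeele} proved that under the standard assumptions no analysis of
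a CRT estimates the stratum-specific effects without bias. They gave
bounds, which \citet{parkkang} improved. \citet{cheng} obtained
nonparametric point identification from principal ignorability, under which
compliers and noncompliers with the same covariates have the same mean
potential outcomes. \citet{bhandari} use an exclusion restriction and a
homogeneity condition that likewise restricts unmeasured confounding. The
methods of \citet{kangimbens} and \citet{imai} allow confounded uptake, but
need a second randomization within clusters.

This leaves two questions. Can a trial randomized only at the cluster level
reveal the ICE and NAE when those who refuse treatment differ in unmeasured
ways from those who accept it? And can the NAE be divided into spillover
and a direct effect of assignment, a problem left open by \citet{cheng}? We
answer both for contagious outcomes, in a model where each person has an
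arbitrary latent threshold for infection.

There are three main results. First, we express every stratum-specific
effect through the probabilities of escaping a given exposure in the two
arms (Theorem~\ref{thm:formula}). When all clusters face the same outside
risk, final infection statuses identify these probabilities exactly
(Theorem~\ref{thm:id}). Second, and most important, we allow each cluster
its own unobserved, endogenous force of infection. We construct estimators
whose error is nearly of order $K^{-1/2}+n^{-1/2}$, and which admit Wald
intervals when clusters are large (Theorem~\ref{thm:main}). Third, if
susceptibility saturates after a bounded number of contacts, the ICE remains
estimable when compliance is also correlated within clusters and confounded
at the cluster level (Theorem~\ref{thm:corr}). Our assumptions and principal
ignorability are not nested: we give up restrictions on selection in exchange
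for restrictions on transmission.

The model combines threshold contagion \citep{granovetter,sellke} with two
levels of mixing \citep{longini,bms}. Comparing people at equal exposure is
an established idea \citep{halloran}. \citet{cai} identify such comparisons
nonparametrically in partnerships, using infection times and unconfounded
treatment. Here infection times are not observed, uptake is confounded, and
exposure is itself partly unobserved. Using a range of exposure intensities
to learn a susceptibility distribution was advocated by \citet{gomes}; we
must also recover the intensities.

\subsection{A motivating example: deworming with recorded pairs}
\label{sec:example}

Consider a school-based deworming trial like that of \citet{miguel}, and
suppose that it also records disjoint pairs of pupils who are in contact.
Pupils who refuse the drug in treated schools may have few infections
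because their schools are cleaner, or because they were less susceptible
to begin with. To tell which, we need exposure on a scale common to both arms.

Suppose for the moment that each pupil in a school has a Poisson number of
unrecorded infected contacts with fixed mean $u$. Let $s_k(u)$ be the chance
of escaping these contacts and $k$ more. A pair is entirely uninfected with
probability $s_0^2$, and only its first member is infected with probability
$(1-s_0)s_1$. A large school thus reveals $(s_0,s_1)$, though not $u$. An
infected partner is one additional contact, so the Poisson law gives
\[
\frac{d s_0}{du}=s_1-s_0,\qquad s_0(0)=1 .
\]
The schools in one arm trace out $s_1$ as a function of $s_0$. Solving this
equation then assigns a value of $u$ to each school, in units of contacts,
which mean the same in both arms. The rest of the paper makes this argument
rigorous for general contact graphs, for an intensity that depends on the
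outbreak, and for trials in which no school has $u$ near zero.

\section{Notation, data structure, and causal estimands}

There are $K\ge3$ clusters. Cluster $i$ has $N_i$ members, an assignment
$A_i\in\{0,1\}$, and an undirected graph $H_i$ of contacts recorded at
baseline. We write $\partial j$ for the neighbors of $j$ in $H_i$. For each
member we observe uptake $D_{ij}\in\{0,1\}$ and final infection status
$Y_{ij}\in\{0,1\}$. Let $M_{ij}=\sum_{l\in\partial j}Y_{il}$. Potential uptake
is $D_{ij}(a)$, and $Y_{ij}(a,\bm d)=Y_{ij}(a,d_j,\bm d_{-j})$ is the potential
outcome under assignment $a$ and uptake vector $\bm d$. The principal stratum
$G_{ij}=\{D_{ij}(1),D_{ij}(0)\}$ distinguishes compliers ($\co$), never takers
($\nt$), always takers ($\at$) and defiers.

\begin{assumption}[Super population and randomization]\label{a:pop}
Clusters are independent and identically distributed. The assignment $A_i$ is
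Bernoulli$(\pi)$ and independent of all baseline, latent and potential
variables. Also $D_{ij}=D_{ij}(A_i)$ and $Y_{ij}=Y_{ij}(A_i,\bm D_i)$.
\end{assumption}

Let $W_i$ be a known function of $N_i$, typically constant or proportional
to $N_i$. Put $e_g=\E[(W_i/N_i)\sum_j\I(G_{ij}=g)]/\E[W_i]$ and, for
$(a,a^*)\in\{(1,1),(1,0),(0,0)\}$,
\begin{equation}\label{eq:theta}
\theta_g(a,a^*)=\frac{1}{e_g\E[W_i]}\,
\E\Big[\frac{W_i}{N_i}\sum_{j=1}^{N_i}\I(G_{ij}=g)\,
Y_{ij}\big(a,D_{ij}(a^*),\bm D_{i(-j)}(a)\big)\Big].
\end{equation}
The estimands of \citet{cheng} are
$\mathrm{ICE}_g=\theta_g(1,1)-\theta_g(1,0)$,
$\mathrm{NAE}_g=\theta_g(1,0)-\theta_g(0,0)$, and their sum, the principal
causal effect $\mathrm{PCE}_g$. To divide the NAE further, we specify how
interference arises.

\begin{assumption}[Contagion]\label{a:cont}
Each individual has thresholds $T_{ij}(a,d)\in\{1,2,\dots,\infty\}$ and a
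counting process $\Pi_{ij}$. Let $\xi_{ij}$ consist of $G_{ij}$ and the four
thresholds. Each cluster has unobserved features $U_i$ and a force of
infection $\lambda_i(a,\bm d,S)$, defined for sets $S$ of its members. The
force is nondecreasing in $S$, and is otherwise an arbitrary function of
$(N_i,H_i,U_i)$, $a$, $S$ and $(d_l,\xi_{il})_{l\in S}$. The set
$\{j:Y_{ij}(a,\bm d)=1\}$ is the smallest fixed point of
\[
\Phi(S)=\big\{j:\ |\partial j\cap S|+\Pi_{ij}\big(\lambda_i(a,\bm d,S)\big)
\ge T_{ij}(a,d_j)\big\}.
\]
\end{assumption}

A person is thus infected once enough of their contacts, recorded or not, are
infected. Geometric thresholds give Reed--Frost transmission, mixtures of
them give heterogeneous susceptibility, and mass at infinity gives immunity.
The force covers outside sources and the unrecorded part of the network. Its
realized value $\Lambda_i=\lambda_i(A_i,\bm D_i,\{j:Y_{ij}=1\})$ is not observed.

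Let $S^{-j}$ be the final infected set when $j$ cannot be infected and
everyone else has assignment $a'$ and uptake $D_{il}(a')$. The exposure of
$j$ is
\[
X_{ij}(a')=|\partial j\cap S^{-j}|
+\Pi_{ij}\big(\lambda_i(a',\bm D_i(a'),S^{-j})\big).
\]
By Lemma~\ref{lem:remove} in the Appendix,
$Y_{ij}(a,d,\bm D_{i(-j)}(a))=\I\{X_{ij}(a)\ge T_{ij}(a,d)\}$. Define
$\theta_g(a,a^*,a')$ by replacing the outcome in \eqref{eq:theta} with
$\I\{X_{ij}(a')\ge T_{ij}(a,D_{ij}(a^*))\}$. Then
$\theta_g(a,a^*)=\theta_g(a,a^*,a)$, and
\[
\mathrm{NAE}_g=
\underbrace{\theta_g(1,0,1)-\theta_g(1,0,0)}_{\mathrm{SE}_g}
+\underbrace{\theta_g(1,0,0)-\theta_g(0,0,0)}_{\mathrm{DAE}_g}.
\]
The \emph{spillover effect} $\mathrm{SE}_g$ changes a person's exposure and
holds their threshold fixed. It includes whatever reaches the person through
others or the shared environment. The \emph{direct assignment effect}
$\mathrm{DAE}_g$ holds exposure and uptake fixed; it would capture a change in
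the person's own hygiene.

\section{Assumptions and nonparametric identification}

Write $T_{ij}^a=T_{ij}(a,D_{ij}(a))$. We fix constants $\epsilon\in(0,1/2)$ and
$\Delta\ge1$.

\begin{assumption}[Monotonicity]\label{a:mono}
$D_{ij}(1)\ge D_{ij}(0)$.
\end{assumption}

\begin{assumption}[Independent individuals]\label{a:ind}
Given $(N_i,H_i,U_i)$, all the $\xi_{ij}$ and $\Pi_{ij}$ are mutually
independent. Each $\Pi_{ij}$ is a unit-rate Poisson process. The $\xi_{ij}$
share one law, which is the same in all clusters.
\end{assumption}

\begin{assumption}[Positivity and boundedness]\label{a:pos}
Degrees in $H_i$ are at most $\Delta$, and $\pi\in[\epsilon,1-\epsilon]$. The
weights $W_i$ and forces $\lambda_i$ lie in $[\epsilon,1/\epsilon]$. For both
$a$, $\Prob(T^a_{ij}=1)\ge\epsilon$ and $\Prob(T^a_{ij}>\Delta)\ge\epsilon$.
Finally $e_\co,e_\nt\ge\epsilon$, and $e_\at$ is zero or at least $\epsilon$.
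\end{assumption}

\begin{assumption}[Link between strata]\label{a:link}
It is known that (a) holds, or it is known that (b) holds.
\begin{itemize}
\item[(a)] Exclusion for thresholds: $T_{ij}(1,d)=T_{ij}(0,d)$ for both $d$.
\item[(b)] Principal ignorability for thresholds: each $T_{ij}(a,d)$ is
independent of $G_{ij}$.
\end{itemize}
\end{assumption}

Our main case is \ref{a:link}(a). It allows any dependence between stratum,
untreated susceptibility and response to treatment. It also lets assignment
change the force directly, which the network exclusion restriction of
\citet{kangkeele} forbids. We include \ref{a:link}(b) because it permits a
nonzero DAE. Assumption~\ref{a:ind} makes compliance independent within
clusters, as do the structural conditions of \citet{cheng} given covariates;
Section~\ref{sec:sens} relaxes this. Outcomes may be strongly correlated,
through both contagion and $U_i$.

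Let $\mathcal P$ be the set of laws of a pair
$(D,T)\in\{0,1\}\times\{1,\dots,\infty\}$ with $P(T=1)\ge\epsilon$ and
$P(T>\Delta)\ge\epsilon$. For $P\in\mathcal P$ define the \emph{escape functions}
\[
q^P_d(k,u)=e^{-u}\sum_{m\ge0}\frac{u^m}{m!}P(D=d,\ T>k+m),
\qquad q^P=q^P_0+q^P_1 .
\]
When $P$ is the law of $(D_{ij}(a),T^a_{ij})$, we write these as $q_{a,d}$ and
$q_a$. Then $p_{a,d}=q_{a,d}(0,0)$ is the probability of uptake $d$ in arm
$a$. For a stratum with $e_g>0$, let
\[
r_g^{a,a^*}(k,u)=\Prob\{T_{ij}(a,D_{ij}(a^*))>k+\Pi_{ij}(u)\mid G_{ij}=g\}.
\]

\begin{theorem}\label{thm:formula}
Under Assumptions \ref{a:pop}--\ref{a:pos},
\begin{equation}\label{eq:formula}
\theta_g(a,a^*,a')=\frac{\E[W_iZ_i\mid A_i=a']}{\E[W_i]},\qquad
Z_i=1-\frac1{N_i}\sum_{j=1}^{N_i}(1-Y_{ij})
\frac{r_g^{a,a^*}(M_{ij},\Lambda_i)}{q_{a'}(M_{ij},\Lambda_i)} .
\end{equation}
The functions $r_g^{a,a^*}$ are determined as follows.
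\begin{itemize}
\item[(i)] With no further assumption, $r_\nt^{1,a^*}=q_{1,0}/p_{1,0}$.
\item[(ii)] Under Assumption \ref{a:link}(a),
\[
r_\nt^{a,a^*}=\frac{q_{1,0}}{p_{1,0}},\qquad
r_\at^{a,a^*}=\frac{q_{0,1}}{p_{0,1}},\qquad
r_\co^{a,a^*}=\frac{q_{a^*,a^*}-q_{1-a^*,a^*}}{p_{a^*,a^*}-p_{1-a^*,a^*}} .
\]
\item[(iii)] Under Assumption \ref{a:link}(b), $r_g^{a,a^*}=q_{a,d}/p_{a,d}$,
where $d$ is the uptake of stratum $g$ under assignment $a^*$.
\end{itemize}
\end{theorem}

Part (ii) is the subtraction of \citet{imbensrubin}, applied to thresholds.
It is valid for thresholds although it fails for outcomes. We call
$\theta_g(a,a^*,a')$ \emph{covered} if one of (i)--(iii) applies to it.
Table~\ref{tab} lists the resulting effects.

\begin{table}[ht]
\centering
\caption{Effects that are contrasts of covered parameters (\checkmark), zero
by assumption (0), or not covered (--).}\label{tab}
\begin{tabular}{lccc}
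\hline
Effect & Without Assumption \ref{a:link} & \ref{a:link}(a) & \ref{a:link}(b)\\
\hline
$\mathrm{SE}_\nt$ & \checkmark & \checkmark & \checkmark\\
$\mathrm{ICE}_\co$, $\mathrm{NAE}_g$, $\mathrm{PCE}_g$, $\mathrm{SE}_\co$,
$\mathrm{SE}_\at$ & -- & \checkmark & \checkmark\\
$\mathrm{DAE}_g$ & -- & 0 & \checkmark\\
\hline
\end{tabular}
\end{table}

Formula \eqref{eq:formula} still involves the escape functions and the
unobserved $\Lambda_i$. Regressing $Y_{ij}$ on $M_{ij}$ does not give the
escape functions, since $j$ may have infected its neighbors. The next result
shows how the data determine them.

\begin{theorem}\label{thm:id}
\begin{itemize}
\item[(a)] Suppose that Assumptions \ref{a:pop}--\ref{a:pos} hold, that
$\lambda_i$ equals one unknown constant in all clusters and both arms, and
that $H_i$ has a vertex of degree $\Delta$ with positive probability. Then
every covered parameter is identified.
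\item[(b)] Let $P,\tilde P\in\mathcal P$, and let
$J\subset[\epsilon,1/\epsilon]$ be an interval of length $\epsilon$. Suppose
that for each $u\in J$ there is a $\tilde u\in[\epsilon,1/\epsilon]$ with
$q_d^P(k,u)=q_d^{\tilde P}(k,\tilde u)$ for $d,k\in\{0,1\}$. Then
$\tilde P=P$ and $\tilde u=u$.
\end{itemize}
\end{theorem}

Part (a) does not need large clusters. It applies to household trials, with
$H_i$ the complete graph. Part (b) says that the curve traced by the clusters
of one arm determines both the threshold law and the force at each point. It
underlies the estimator below.

\section{Nonparametric estimation and inference}

We now let the force be arbitrary, and require that it vary across clusters.

\begin{assumption}[Recorded contacts and varying force]\label{a:large}
(a) $N_i\ge n$, and at least $\epsilon N_i$ members have a recorded contact.
(b) For each $a$ there is an interval $J_a\subset[\epsilon,1/\epsilon]$ of
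length $\epsilon$ such that $\Prob(\Lambda_i\in J\mid A_i=a)\ge\epsilon|J|$ for
every subinterval $J\subset J_a$ of length $|J|\ge n^{-1/2}$.
\end{assumption}

The intervals $J_0$ and $J_1$ are unknown. The forces in the two arms may have
disjoint supports, as they would under strong herd protection.

\subsection{Estimation within one cluster}

\begin{proposition}\label{prop:one}
Let Assumptions \ref{a:pop}--\ref{a:pos} hold, let $1\le\kappa\le\Delta$, and
suppose that at least $\epsilon N_i$ vertices of $H_i$ have degree at least
$\kappa$. There are statistics $\hat s_{i,d}(k)$, computed from
$(H_i,\bm D_i,\bm Y_i)$ alone, with the following property. For every
$\alpha\in(0,1/2)$, given $(N_i,H_i,U_i,A_i)$ and with probability at least
$1-\alpha$,
\[
\max_{d\in\{0,1\},\ k\le\kappa}\big|\hat s_{i,d}(k)-q_{A_i,d}(k,\Lambda_i)\big|
\le C\sqrt{\frac{\log(N_i/\alpha)}{N_i}},
\]
where $C$ depends only on $\epsilon$ and $\Delta$.
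\end{proposition}

The statistics are defined in Appendix~\ref{app:local}. They solve moment
equations for the infection pattern within distance two of a vertex. Limit
theory for network moments usually restricts the strength of interactions
\citep[see][]{leung}. Proposition~\ref{prop:one} has no such restriction, so it
holds even at a tipping point where one infection changes most of the cluster.

\subsection{Estimation of the causal effects}

Let $\theta=\theta_g(a,a^*,a')$ be covered. The estimator has three steps.
\begin{enumerate}
\item Compute $\hat s_{i,d}(k)$ in every cluster, with $\kappa=1$.
\item In each arm $b$, choose $\hat P_b\in\mathcal P$ and
$\hat\Lambda_i\in[\epsilon,1/\epsilon]$ to minimize
\[
\max_{i:A_i=b}\ \max_{d,k\in\{0,1\}}
\big|q_d^{\hat P_b}(k,\hat\Lambda_i)-\hat s_{i,d}(k)\big| .
\]
\item Substitute $\hat P_0,\hat P_1,\hat\Lambda_i$ into
Theorem~\ref{thm:formula} to obtain $\hat Z_i$, and set
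\[
\hat\theta=\sum_{i:A_i=a'}W_i\hat Z_i\Big/\sum_{i:A_i=a'}W_i .
\]
\end{enumerate}
Minimizers exist by compactness, and we take measurable versions. We truncate
$\hat\theta$ to $[-1,2]$, and set it to zero if it is undefined.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{a:pop}--\ref{a:pos} and \ref{a:large} hold, and
that $\theta$ is covered.
\begin{itemize}
\item[(a)] For every $\gamma\in(1/2,1)$ there is a constant $C$, depending only
on $(\epsilon,\Delta,\gamma)$, such that
\[
\big\{\E(\hat\theta-\theta)^2\big\}^{1/2}\le
C\Big[K^{-1/2}+\Big\{\frac{\log(Kn)}{n}\Big\}^{\gamma/2}\Big].
\]
\item[(b)] If $K\to\infty$ and $n\ge K^{1+\beta}$ for a fixed $\beta>0$, then
\[
\hat\theta-\theta=\frac1K\sum_{i=1}^K\mathrm{IF}_i+o_{\Prob}(K^{-1/2}),\qquad
\mathrm{IF}_i=\frac{\I(A_i=a')W_i(Z_i-\theta)}{\Prob(A_i=a')\E[W_i]} .
\]
For any contrast of covered parameters whose influence function has variance
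bounded away from zero, the Wald interval based on the empirical variance of
the plug-in influence function has asymptotically nominal coverage.
\end{itemize}
\end{theorem}

In the setting of part (b), the estimator is equivalent to the sample version
of \eqref{eq:formula} computed with the true threshold laws and forces. For
fixed $n$ we do not claim exact identification. However, part (a) with $K=n$
shows that two models with the same observed law have covered parameters
within $C(\log n/n)^{\gamma/2}$ of each other. The identified set therefore
has diameter at most $n^{-1/2+o(1)}$.

\section{Sensitivity to the assumptions}\label{sec:sens}

Uptake rates often differ between clusters for reasons related to infection
risk. The next result permits this, provided that a person who withstands
$\Delta$ infected contacts withstands any number.

\begin{theorem}\label{thm:corr}
Suppose that Assumptions \ref{a:pop}--\ref{a:pos} and \ref{a:link}(a) hold,
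with the following change. The common law of the $\xi_{ij}$ within a cluster
may depend arbitrarily on $(N_i,H_i,U_i)$, except that the law of $T^0_{ij}$
does not, and the bounds on $T^a_{ij}$ in Assumption~\ref{a:pos} hold
conditionally. Suppose also that $T^a_{ij}\in\{1,\dots,\Delta,\infty\}$, that
$N_i\ge n$, and that at least $\epsilon N_i$ vertices have degree $\Delta$.
Then $\mathrm{ICE}_\co$ and $\sum_ge_g\mathrm{NAE}_g$ have estimators with root
mean squared error at most
\[
C\big\{K^{-1/2}+\sqrt{\log(Kn)/n}\big\},
\]
where $C$ depends only on $\epsilon$ and $\Delta$.
\end{theorem}

Under one-sided noncompliance, the common law of $T^0_{ij}$ is that of untreated
susceptibility. The uptake rate, the way people select into treatment, and
the efficacy of treatment may all vary with the cluster and its force.

The recorded contacts, in contrast, cannot be dispensed with.

\begin{proposition}\label{prop:none}
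Let $H_i$ have no edges and let $\epsilon$ be small enough. For every cluster
size there are two models that satisfy Assumptions \ref{a:pop}--\ref{a:pos},
\ref{a:link}(a) and \ref{a:large}(b), have the same observed law, and give
$\mathrm{ICE}_\co$ opposite signs.
\end{proposition}

\begin{remark}[Contacts of unequal strength]
Assumption~\ref{a:cont} gives recorded and unrecorded contacts equal weight.
For household contacts a more natural model is $q(k,u)=F(u+k)$, with
$F(u)=\E e^{-\sigma u}$ for an arbitrary finite susceptibility $\sigma\ge0$ that
is not identically zero. The curve $(F(u),F(u+1))$ over an interval again
determines $F$. Indeed, the map $x\mapsto F(F^{-1}(x)+1)$ is real analytic on
$(F(\infty),1)$ and continuous at $1$, so two such maps that agree on an
interval agree on their common domain. Iterating from $F(0)=1$ gives $F(k)$ for
all integers $k\ge0$. These are the moments of the bounded variable
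$e^{-\sigma}$, and they determine its law. We do not claim the rate of
Theorem~\ref{thm:main} for this model.
\end{remark}

\section{Discussion}

Under contagion, the obstacle to an instrumental variable analysis of a CRT is
that the two arms face different and unmeasured exposures. A sample of contacts
supplies a unit in which both exposures can be measured. The practical
suggestion is to record such a sample at baseline, which requires no change to
the randomization.

The conditions are substantive. Confounding may act on susceptibility in any
way, but members of a cluster must share the same rate of unrecorded contacts.
A recorded infected contact counts the same whether or not that person was
treated. Recorded contacts must have independent thresholds, which excludes
the latent homophily discussed by \citet{shalizi}. Finally, the constants in
our bounds are large, and we have not studied computation or finite-sample
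performance. The theorems establish what can be learned and how fast;
practical implementations remain to be developed.

\appendix
\section{Proofs}

Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on
$(\epsilon,\Delta)$ and on $\gamma$ where it appears. We omit the cluster index
when possible, and write $\bar u=1/\epsilon$.

\subsection{Removing individuals and the proof of Theorem \ref{thm:formula}}

Fix $(a,\bm d)$ and let $S^*$ be the smallest fixed point of $\Phi$. For a set
$R$ of individuals, let $S^{-R}$ be the smallest fixed point of
$S\mapsto\Phi(S)\setminus R$.

\begin{lemma}\label{lem:remove}
The set $S^{-R}$ and the force $\lambda(a,\bm d,S^{-R})$ do not depend on
$(d_j,\xi_j,\Pi_j)_{j\in R}$. Moreover, $S^*\cap R=\emptyset$ if and only if
$\Phi(S^{-R})\cap R=\emptyset$, and in that case $S^*=S^{-R}$.
\end{lemma}

\begin{proof}
Both maps are monotone, so each smallest fixed point is the limit of the
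increasing iterates from $\emptyset$. The iterates of the second map never meet
$R$, which gives the first claim. If $\Phi(S^{-R})$ avoids $R$, then $S^{-R}$ is
a fixed point of $\Phi$, so $S^*\subseteq S^{-R}$ avoids $R$. Conversely, if
$S^*$ avoids $R$, so do all iterates of $\Phi$. The two sequences of iterates
then coincide, and $S^{-R}=S^*=\Phi(S^{-R})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Condition on $A=a'$, on $(N,H,U)$, and on $(\xi_l,\Pi_l)_{l\ne j}$. This fixes
$k=|\partial j\cap S^{-j}|$ and $u=\lambda(a',\bm D(a'),S^{-j})$. By
Assumption~\ref{a:ind}, the event $\{G_j=g,\ X_j(a')\ge T_j(a,D_j(a^*))\}$ has
conditional probability $e_g\{1-r_g^{a,a^*}(k,u)\}$. By Lemma~\ref{lem:remove},
the event $Y_j=0$ has conditional probability $q_{a'}(k,u)>0$, and on it
$(M_j,\Lambda)=(k,u)$. The $j$th summand in $Z$ therefore has conditional mean
$r_g^{a,a^*}(k,u)$. Averaging and using Assumption~\ref{a:pop} gives
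\eqref{eq:formula}.

By monotonicity,
\[
q_{1,0}=e_\nt r_\nt^{1,1},\quad
q_{0,1}=e_\at r_\at^{0,0},\quad
q_{1,1}=e_\at r_\at^{1,1}+e_\co r_\co^{1,1},\quad
q_{0,0}=e_\nt r_\nt^{0,0}+e_\co r_\co^{0,0}.
\]
For $g\in\{\nt,\at\}$ the function $r_g^{a,a^*}$ does not depend on $a^*$,
which gives (i). Under \ref{a:link}(a), no $r_g^{a,a^*}$ depends on $a$, and
subtraction gives (ii). Under \ref{a:link}(b), $T_j(a,d)$ has the same law given
$G_j=g$ as given $D_j(a)=d$, which gives (iii). All the denominators are at
least $\epsilon$.
\end{proof}

\subsection{Local moment equations and the proof of Proposition \ref{prop:one}}
\label{app:local}

Condition on $(N,H,U,A=a)$. We use only that the pairs $(D_j,T^a_j)$ are then
independent with a common law $P\in\mathcal P$, and independent of the Poisson
processes.

Suppose first that the force is a constant $u\in[\epsilon,\bar u]$. Put
$\tau_j=T^a_j-\Pi_j(u)$ and $s_k=\Prob(\tau_j>k)=q^P(k,u)$. Since
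$s_0\le1-\epsilon(1-e^{-\epsilon})$ and $s_\Delta\ge\epsilon e^{-\bar u}$, the
vector $s=(s_0,\dots,s_\Delta)$ lies in
$\mathcal S=[\eta,1-\eta]^{\Delta+1}$ for a constant $\eta>0$.

Fix a vertex $v$ with $|\partial v|\ge\kappa$. Let $B=\{v\}\cup\partial v$, and
let $V$ be the ball of radius two around $v$. For nonempty $R\subseteq B$ put
$\ell(R)=\max_{j\in R}|\partial j\setminus R|$, and let $L=\ell(B)\le\Delta-1$.
We choose two families of sets.

Deleting one vertex from $R$ raises $\ell(R)$ by at most one, and
$\ell(\{v\})\ge\kappa$. Deleting the neighbors of $v$ in turn therefore gives
sets $R_k\subseteq B$ with $\ell(R_k)=k$ for $L\le k\le\max(L,\kappa)$, where
$R_L=B$. Next, take $w\in B$ with $|\partial w\setminus B|=L$, and for
$0\le l\le L$ take $S_l\subseteq\partial w\setminus B$ of size $l$. Write
$k_{jl}=|\partial j\cap S_l|$.

For $t\in\mathcal S$ define
\begin{align*}
\varphi_k(t)&=\prod_{j\in R_k}\frac{1-Y_j}{t_{M_j}}-1,\qquad\qquad
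\rho_l(t)=\frac{1-t_0}{t_0}\prod_{j\in\partial v}\frac{t_{k_{jl}+1}}{t_{k_{jl}}},\\
\psi_l(t)&=\I(S^*\cap V=S_l\cup\{v\})-\rho_l(t)\,\I(S^*\cap V=S_l).
\end{align*}
The $\varphi_k(t)$ and $\psi_l(t)$ are bounded functions of the pattern
$S^*\cap V$. For $k\le\kappa$ define also
\[
\chi_k=\I(Y_v=0,M_v=k)\{D_v-q^P_1(k,u)/s_k\}.
\]
On a complete graph, the equations $\E\varphi_k(s)=0$ are classical final size
identities \citep{ball,lefevre}. Our use of $\psi_l$ at separated vertices
follows the coding idea of \citet{besag}.

\begin{lemma}\label{lem:moments}
Take one or more vertices whose balls of radius two are disjoint. Attach to
each a variable of the form $\varphi_k(s)$, or to each one of the form
$\psi_l(s)$, or to each one of the form $\chi_k$. The product of the attached
variables has mean zero.
\end{lemma}

\begin{proof}
For a set $R$, condition on the variables outside $R$ and put
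$m_j=|\partial j\cap S^{-R}|$. By Lemma~\ref{lem:remove}, all of $R$ is
uninfected exactly when $\tau_j>m_j$ for every $j\in R$, and then $M_j=m_j$.
Hence $\E\prod_{j\in R}(1-Y_j)/s_{M_j}=1$ for every $R$. Expanding a product of
variables $\varphi_k(s)$, and applying this to unions of the disjoint sets
$R_k$, gives zero. For the $\chi_k$, let $R$ be the set of chosen vertices. The
conditional mean of the product factorizes, and each factor contains
$\E[\I(\tau_v>k)\{D_v-q_1^P(k,u)/s_k\}]=0$.

For the $\psi_l$, let $S$ be any set disjoint from $B$ and put
$k_j=|\partial j\cap S|$. Removing $\partial v$ isolates $v$. Thus
$S^{-\partial v}$ equals $S^{-B}\cup\{v\}$ if $\tau_v\le0$ and $S^{-B}$
otherwise. Lemma~\ref{lem:remove} with $R=\partial v$ gives
\begin{align*}
\Prob(S^*=S)&=\Prob(S^{-B}=S)\,s_0\prod_{j\in\partial v}s_{k_j},\\
\Prob(S^*=S\cup\{v\})&=\Prob(S^{-B}=S)\,(1-s_0)\prod_{j\in\partial v}s_{k_j+1}.
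\end{align*}
It follows that $\E[\psi_l(s)\mid\bm Y_{-v}]=0$. The variables attached to the
other vertices are functions of $\bm Y_{-v}$, so the product has mean zero.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\mu$ be a probability measure on the subsets of $V$ that gives each subset
mass at least $\eta^{|V|}/2$. Let $\delta\ge0$ and $t,t'\in\mathcal S$. If the
$\mu$-means of all the $\varphi_k$ and $\psi_l$ have absolute value at most
$\delta$ at both $t$ and $t'$, then
$\max_{k\le\kappa}|t_k-t'_k|\le C\delta$.
\end{lemma}

\begin{proof}
Put $x_k=\log(t'_k/t_k)$ and $b_k=x_{k+1}-x_k$, and let
\[
z=\log\frac{1-t_0'}{t_0'}-\log\frac{1-t_0}{t_0}.
\]
The bounds for $\psi_l$ give $\rho_l(t')-\rho_l(t)=O(\delta)$. The $\rho_l$ are
bounded below, so taking logarithms yields
\begin{equation}\label{eq:flip}
z+\sum_{j\in\partial v}b_{k_{jl}}=O(\delta),\qquad 0\le l\le L .
\end{equation}
For $l=0$ this reads $z=-|\partial v|b_0+O(\delta)$. Subtracting it from
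\eqref{eq:flip} gives $\sum_{j\in\partial v}(b_{k_{jl}}-b_0)=O(\delta)$. For
$l\ge1$ we have $k_{jl}\le l$, with equality for $j=w\in\partial v$. By
induction, $b_l=b_0+O(\delta)$ for all $l\le L$. The mean value theorem for
$y\mapsto-\log(1+e^y)$ gives $x_0=-\omega z$ with $\omega\in[\eta,1-\eta]$.
Therefore
\begin{equation}\label{eq:line}
x_k=(\omega|\partial v|+k)\,b_0+O(\delta),\qquad 0\le k\le L+1 .
\end{equation}

Only $b_0$ remains free at these levels, and all its coefficients are positive.
By the mean value theorem for the exponential,
\[
\varphi_k(t)-\varphi_k(t')=\zeta_k\,\I(S^*\cap R_k=\emptyset)\sum_{j\in R_k}x_{M_j},
\]
where $\zeta_k\in[c,C]$ depends on the pattern. Hence
\begin{equation}\label{eq:norm}
\E_\mu\Big[\zeta_k\,\I(S^*\cap R_k=\emptyset)\sum_{j\in R_k}x_{M_j}\Big]=O(\delta).
\end{equation}
When $R_k$ is uninfected, $M_j\le k$ for all $j\in R_k$. Take $k=L$ and
substitute \eqref{eq:line} into \eqref{eq:norm}. The coefficient of $b_0$ is at
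least $c$, so $b_0=O(\delta)$. Thus $x_k=O(\delta)$ for $k\le L$.

For $L<k\le\kappa$, suppose that $x_0,\dots,x_{k-1}$ are $O(\delta)$. The
coefficient of $x_k$ in \eqref{eq:norm} is at least $c$, because the pattern
$V\setminus R_k$ has $M_j=k$ for some $j\in R_k$. So $x_k=O(\delta)$, and
induction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
\emph{The statistics.} A ball of radius two has at most $1+\Delta^2$ vertices,
so the rooted induced balls fall into at most $C$ isomorphism classes. Take the
largest class among vertices of degree at least $\kappa$. Select from it
greedily $m\ge cN$ vertices with disjoint balls, and use corresponding sets
$R_k,S_l$ in all of them. Let $\hat\mu$ be the empirical law of their infection
patterns. Let $\hat t\in\mathcal S$ minimize the largest absolute
$\hat\mu$-mean of the $\varphi_k(t)$ and $\psi_l(t)$. Define $\hat s_d(k)$ as
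$\hat t_k$ times the fraction with $D_v=d$ among the selected vertices with
$Y_v=0$ and $M_v=k$, or as zero if there are none.

\emph{Constant force.} A given pattern on a ball is forced by the event that
$\tau_j\le0$ at its infected vertices and $\tau_j>\Delta$ at the others. These
events have probability at least $\eta^{|V|}$ and are independent across the
balls. By Hoeffding's inequality, $\hat\mu$ meets the mass condition of
Lemma~\ref{lem:local} except with probability $Ce^{-cN}$.

Let $Q_1,\dots,Q_m$ be the values at the selected vertices of one of
$\varphi_k(s),\psi_l(s),\chi_k$, and let $b\le C$ bound their absolute values.
We use the argument of \citet{azuma}. By convexity,
$e^{yQ_v}\le\cosh(yb)+(Q_v/b)\sinh(yb)$. Multiplying over $v$ and applying
Lemma~\ref{lem:moments} to each term gives
\[
\E e^{y\sum_vQ_v}\le\cosh(yb)^m\le e^{my^2b^2/2}.
\]
So all these empirical means are $O(\sqrt{x/N})$ except with probability
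$Ce^{-x}$. By its definition, $\hat t$ satisfies the same moment bounds as $s$,
and Lemma~\ref{lem:local} gives $\hat t_k-s_k=O(\sqrt{x/N})$ for $k\le\kappa$.
Since $\hat\mu(Y_v=0,M_v=k)\ge c$, the bound for $\chi_k$ controls the uptake
fraction as well. We obtain
\begin{equation}\label{eq:fixed}
\Prob\Big\{\max_{d,\,k\le\kappa}|\hat s_d(k)-q^P_d(k,u)|>C\sqrt{x/N}\Big\}\le Ce^{-x},
\qquad x>0 .
\end{equation}
Here $Ce^{-cN}$ is absorbed when $x\le cN$. For $x>cN$ the event is empty once
$C$ is large enough.

\emph{General force.} Let $\Phi^u$ and $S^u$ be the map and final set for
constant force $u$, built from the same thresholds and Poisson processes. We
claim that $S^*=S^\Lambda$. The set $S^*$ is a fixed point of $\Phi^\Lambda$, so
$S^\Lambda\subseteq S^*$. Every iterate $S$ of $\Phi$ from $\emptyset$ lies in
$S^*$ and so has force at most $\Lambda$. Thus
$\Phi(S)\subseteq\Phi^\Lambda(S)$, and by induction every iterate lies in
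$S^\Lambda$. This proves the claim.

Divide $[\epsilon,\bar u]$ into $\nu=\lceil2\bar u^2N^2/\alpha\rceil$ equal
cells. The probability that some cell contains two jumps of $\sum_j\Pi_j$ is
at most $\nu(N\bar u/\nu)^2\le\alpha/2$. Otherwise $S^\Lambda=S^u$ for an
endpoint $u$ of the cell containing $\Lambda$. Apply \eqref{eq:fixed} at all
$\nu+1$ endpoints, with $x=C\log(N/\alpha)$, so that the total failure
probability is at most $\alpha/2$. The cells have length at most $1/N$, and
$q^P_d(k,\cdot)$ is $1$-Lipschitz. The proposition follows.
\end{proof}

\subsection{Recovering the force and the proof of Theorem \ref{thm:id}}

The first lemma is a standard polynomial extrapolation argument; compare
\citet{demanet}.

\begin{lemma}\label{lem:extra}
Let $\delta,\gamma\in(0,1)$. Let $h$ be entire, with $|h(z)|\le Ce^{2|z|}$ on
$\mathbb C$ and $|h|\le C\delta$ on $[0,\epsilon]$. Then $h(z)=O(\delta^\gamma)$
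for $|z|\le\bar u+1$.
\end{lemma}

\begin{proof}
Put $r=\bar u+1$, $b=4er/\epsilon$, $\varrho=b^{1/(1-\gamma)}$ and
$m=\lceil\log(1/\delta)/\log\varrho\rceil$. Let $p$ be the Taylor polynomial of
$h$ at zero of degree $m$. Cauchy's estimates on the circle of radius
$\varrho r$ give $|h-p|\le Ce^{2\varrho r}\varrho^{-m}=O(\delta)$ on $|z|\le r$.
So $p=O(\delta)$ on $[0,\epsilon]$. Lagrange interpolation at the points
$l\epsilon/m$ gives, for $|z|\le r$,
\[
|p(z)|\le C\delta\sum_{l=0}^m\frac{(2r)^m}{(\epsilon/m)^m\,l!\,(m-l)!}
=C\delta\Big(\frac{4r}{\epsilon}\Big)^m\frac{m^m}{m!}
\le C\delta\,b^m\le Cb\,\delta^\gamma .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\delta,\gamma\in(0,1)$ and $P,\tilde P\in\mathcal P$. Let
$(u_i,\tilde u_i)$ be any family of points in $[0,\bar u]^2$ such that
\[
|q_d^P(k,u_i)-q_d^{\tilde P}(k,\tilde u_i)|\le\delta\qquad(d,k\in\{0,1\}).
\]
Suppose that every point of an interval $J\subset[0,\bar u]$ of length
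$\epsilon$ is within $\delta$ of some $u_i$. Then
\[
\sup_i|u_i-\tilde u_i|+\max_{d,\,k\le\Delta}\ \sup_{0\le u\le\bar u}
|q_d^P(k,u)-q_d^{\tilde P}(k,u)|\le C\delta^\gamma .
\]
\end{lemma}

\begin{proof}
Put $F_d=q_d^P(0,\cdot)$ and $F=F_0+F_1$, and define $\tilde F_d,\tilde F$
likewise. These functions are entire and bounded by $e^{2|z|}$, so their
derivatives are uniformly bounded on compact sets. Differentiating the series
gives
\begin{equation}\label{eq:deriv}
q^P_d(k,\cdot)=\Big(1+\frac{d}{du}\Big)^kF_d,\qquad
F'(u)=q^P(1,u)-q^P(0,u)\le-\epsilon e^{-u}\quad(u\ge0).
\end{equation}
The inequality uses $P(T=1)\ge\epsilon$. Also $F(0)=1$, because $T\ge1$. The
same facts hold for $\tilde P$.

\emph{The curves agree up to a shift.} Let $f=\tilde F'\circ\tilde F^{-1}$ on
$\tilde F([0,\bar u+1])$, extended continuously by constants to $\mathbb R$. By
\eqref{eq:deriv}, $f$ is $C$-Lipschitz. For $u\in J$, choose $u_i$ within
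$\delta$ of $u$. Then
\[
F'(u)=\tilde F'(\tilde u_i)+O(\delta)=f(\tilde F(\tilde u_i))+O(\delta)
=f(F(u))+O(\delta).
\]
Let $x$ be the left endpoint of $J$, and let $\tilde x=\tilde u_i$ for an $i$
with $|u_i-x|\le\delta$. Set $h(z)=F(x+z)-\tilde F(\tilde x+z)$. Then
$h(0)=O(\delta)$ and $|h'|\le C|h|+C\delta$ on $[0,\epsilon]$. Gronwall's
inequality gives $h=O(\delta)$ there. By Lemma~\ref{lem:extra},
$h(z)=O(\delta^\gamma)$ for $|z|\le\bar u+1$.

\emph{The shift is small.} At $z=-\min(x,\tilde x)$, one of the two terms of
$h$ equals $1$. By \eqref{eq:deriv}, the other is at most
$1-\epsilon e^{-\bar u}|x-\tilde x|$. Hence $x-\tilde x=O(\delta^\gamma)$.
Taking $z=u-x$ now gives $F(u)-\tilde F(u)=O(\delta^\gamma)$ on $[0,\bar u]$.
Consequently $\tilde F(\tilde u_i)=F(u_i)+O(\delta)=\tilde F(u_i)+O(\delta^\gamma)$,
and \eqref{eq:deriv} gives $u_i-\tilde u_i=O(\delta^\gamma)$ for every $i$.

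\emph{The escape functions agree.} It follows that $F_d-\tilde F_d$ is
$O(\delta^\gamma)$ at every $u_i$, and hence on $J$. A second application of
Lemma~\ref{lem:extra} makes it $O(\delta^{\gamma^2})$ on the disc of radius
$\bar u+1$ around $x$. This disc contains the unit disc around each
$u\in[0,\bar u]$. Cauchy's estimates and \eqref{eq:deriv} give the same bound
for every $k\le\Delta$. Replacing $\gamma$ by $\sqrt\gamma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
(a) Let $u$ be the common force. Condition on $A=a$ and on a graph of positive
probability that has a vertex $v$ of degree $\Delta$. The law $\mu$ of the
pattern around $v$ is observed. By the forcing events in the proof of
Proposition~\ref{prop:one}, it gives each pattern mass at least $\eta^{|V|}$.
Lemma~\ref{lem:moments}, and Lemma~\ref{lem:local} with $\delta=0$ and
$\kappa=\Delta$, show that $\mu$ determines $q_a(k,u)$ for all $k\le\Delta$. The
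equations $\E\chi_k=0$ then determine $q_{a,d}(k,u)$, and the $p_{a,d}$ are
observed. These are all the quantities needed in Theorem~\ref{thm:formula}.

(b) Lemma~\ref{lem:curve} applies for every $\delta\in(0,1)$. Thus
$\tilde u=u$, and $F_d=\tilde F_d$ on $[0,\bar u]$. The derivatives of
$e^uF_d(u)$ at zero are the probabilities $P(D=d,T>m)$, so $\tilde P=P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put
\[
\delta=\sqrt{\frac{\log(Kn)}n}+\frac{2\log K}{\epsilon^2K}.
\]
We may assume that $\delta$ is below a small constant, since $\hat\theta$ is
bounded and (a) is otherwise trivial.

Apply Proposition~\ref{prop:one} with $\alpha=K^{-2}$, noting that $\log(KN)/N$
decreases in $N$. Except with probability $1/K$, all the first-step errors are
$O(\delta)$. Next divide each $J_a$ into at most $K$ intervals with lengths
between $\delta$ and $2\delta$. A cluster is in arm $a$ and has its force in a
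given one of these intervals with probability at least $\epsilon^2\delta$. So
all the intervals are occupied except with probability
$2Ke^{-\epsilon^2\delta K}\le2/K$. Let $\mathcal E$ be the intersection of these
two events.

On $\mathcal E$, the true laws and forces give the second-step criterion a value
$O(\delta)$, and therefore so do the minimizers. By the triangle inequality,
Lemma~\ref{lem:curve} applies in each arm, with $C\delta$ in place of $\delta$.
All the fitted forces and escape functions are thus within $C\delta^\gamma$ of
the truth. This includes the fitted $p_{a,d}$, which are values at $u=0$. The
escape functions are $1$-Lipschitz in $u$, and every denominator in $Z_i$ is at
least $\epsilon e^{-\bar u}$. Hence
\begin{equation}\label{eq:Z}
\max_{i:A_i=a'}|\hat Z_i-Z_i|\le C\delta^\gamma\quad\text{on }\mathcal E .
\end{equation}

Let $\theta^\circ$ be the weighted mean of the true $Z_i$ in arm $a'$. Then
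\begin{equation}\label{eq:oracle}
\theta^\circ-\theta=\frac{K^{-1}\sum_i\I(A_i=a')W_i(Z_i-\theta)}
{K^{-1}\sum_i\I(A_i=a')W_i}.
\end{equation}
By Theorem~\ref{thm:formula}, the numerator averages bounded independent
variables with mean zero. By Chebyshev's inequality, the denominator exceeds
$\epsilon^2/2$ except with probability $C/K$. Truncation does not increase the
error, and it bounds the error on the exceptional events. Therefore
$\E(\hat\theta-\theta)^2\le C(K^{-1}+\delta^{2\gamma})$. Since
$(\log K/K)^{\gamma}\le CK^{-1/2}$, part (a) follows.

For (b), choose $\gamma\in(1/2,1)$ with $\gamma(1+\beta)>1$. Then
$\delta^\gamma=o(K^{-1/2})$, and the truncation is inactive with probability
tending to one. The expansion follows from \eqref{eq:Z} and \eqref{eq:oracle}.
The influence functions are uniformly bounded, so Lindeberg's theorem applies
to any contrast with variance bounded away from zero. By \eqref{eq:Z} and the
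consistency of $\hat\theta$, the plug-in influence functions differ from the
true ones by $o_\Prob(1)$, uniformly in $i$. Their empirical variance is
therefore consistent. \qed

\subsection{Proofs of Theorem \ref{thm:corr} and Proposition \ref{prop:none}}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $q^{(i)}$ be the escape function $q^P$ for the conditional law of
$(D_{ij}(1),T^1_{ij})$ in cluster $i$. The control escape function $q_0$ is
common to all clusters. Only compliers change their uptake, and
\ref{a:link}(a) gives $T_{ij}(1,D_{ij}(0))=T^0_{ij}$. Conditioning as in the
proof of Theorem~\ref{thm:formula} therefore yields
\begin{equation}\label{eq:ime}
e_\co\mathrm{ICE}_\co=\frac1{\E[W_i]}\,\E\Big[\frac{W_i}{N_i}\sum_j(1-Y_{ij})
\Big\{\frac{q_0(M_{ij},\Lambda_i)}{q^{(i)}(M_{ij},\Lambda_i)}-1\Big\}
\,\Big|\,A_i=1\Big].
\end{equation}

We show that each cluster now determines its own force. For $P\in\mathcal P$
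with $T\in\{1,\dots,\Delta,\infty\}$, let $y=(P(T>k))_{0\le k\le\Delta}$. Then
$(q^P(k,u))_{k\le\Delta}=e^{u\Gamma}y$, where $(\Gamma y)_k=y_{k+1}-y_k$ for
$k<\Delta$ and $(\Gamma y)_\Delta=0$. Suppose that two such laws satisfy
$\|e^{u\Gamma}y-e^{\tilde u\Gamma}\tilde y\|_\infty\le\delta$, where by symmetry
$0\le u\le\tilde u\le\bar u$. Since $\|e^{-u\Gamma}\|_\infty\le e^{2\bar u}$, we get
\[
\|y-e^{(\tilde u-u)\Gamma}\tilde y\|_\infty\le C\delta .
\]
Coordinate zero reads $1-q^{\tilde P}(0,\tilde u-u)\le C\delta$. By
\eqref{eq:deriv}, $\tilde u-u\le C\delta$, and hence
$\|y-\tilde y\|_\infty\le C\delta$.

In each cluster, apply Proposition~\ref{prop:one} with $\kappa=\Delta$ and
$\alpha=K^{-2}$; its proof used only the conditional law within the cluster.
Fit such a law and a force to $(\hat s_{i,0}(k)+\hat s_{i,1}(k))_{k\le\Delta}$
by minimizing the maximum discrepancy. Except with probability $1/K$, all the
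fitted forces and escape functions have error $O(\sqrt{\log(Kn)/n})$. Estimate
$q_0$ from the first control cluster, and take the weighted sample version of
\eqref{eq:ime}. Estimate $e_\co$ and the intent-to-treat effect
$\mathrm{ITT}=\sum_ge_g\mathrm{PCE}_g$ by differences between arms of weighted
means of $D$ and $Y$. As in \eqref{eq:oracle}, each weighted mean has sampling
error of order $K^{-1/2}$. Now divide by the estimate of $e_\co\ge\epsilon$, use
$\sum_ge_g\mathrm{NAE}_g=\mathrm{ITT}-e_\co\mathrm{ICE}_\co$, and truncate both
estimates to $[-1,1]$. The events on which an arm is empty or an estimated
denominator is too small have probability $O(1/K)$ whenever
$\log(Kn)/n$ is below a small constant. The bound is trivial otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:none}]
Let half the population be compliers and half never takers, and let $U$ be
uniform on $[1,2]$. A geometric threshold with $\Prob(T>m)=(1-z)^m$ escapes
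force $u$ with probability $e^{-zu}$. Index the two models by
$z\in\{1/4,1/2\}$. Never takers and treated compliers have geometric thresholds
with parameter $z$, and untreated compliers have parameter $3/4-z$. The force
is $4U$ in control clusters and $U/z$ in treated clusters. The stated
assumptions hold for small $\epsilon$.

Given $U$, individuals are independent. In both models the escape probability
is $(e^{-U}+e^{-2U})/2$ in control clusters, and $e^{-U}$ in treated clusters
whatever the uptake. The observed laws therefore coincide. But
$\mathrm{ICE}_\co=\E[e^{-2U}-e^{-U}]<0$ when $z=1/4$, and
$\mathrm{ICE}_\co=\E[e^{-U/2}-e^{-U}]>0$ when $z=1/2$.
\end{proof}

\end{document}
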